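\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{problem}[thm]{Problem}
\newtheorem{hypo}[thm]{Hypothesis}

\newcommand{\F}{\mathcal{F}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\NAND}{\mathrm{NAND}}
\newcommand{\Impl}{\mathrm{IMPL}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\eps}{\epsilon}

\title{Finding Small Satisfying Assignments with Few Guesses:\\
A Short Proof of the K\"unnemann--Marx Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How fast can a Boolean constraint satisfaction instance be satisfied with exactly $k$ ones? K\"unnemann and Marx (CCC 2020) sorted all finite constraint families into four regimes: fixed-parameter tractable, subexponential, clique, and brute force. We give a short, self-contained proof of their theorem. All three algorithms come from one search procedure, which builds an assignment variable by variable and pays a factor of $n$ only when it leaves a short list of hints. We analyze it by taking a largest partial solution that needs at most $\alpha$ guesses per variable:
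\begin{enumerate}[nosep]
\item $\alpha=0$ gives fixed-parameter tractability,
\item $\alpha=1/\sqrt k$ gives time $f(k)n^{2\sqrt k+O(1)}$, where the original exponent was $4\sqrt k$, and
\item $\alpha=2/3$ gives the reduction to clique detection.
\end{enumerate}
An exchange argument takes the place of the generalized Frobenius bound, the randomized reduction to implications, and color coding. For the lower bounds, one construction simulates the constants $0$ and $1$ in all hard families.
\end{abstract}

\section{Introduction}

Many algorithmic problems ask for $k$ objects out of $n$, and trying every choice takes roughly $n^k$ steps. Sometimes the exponent can be lowered by a constant factor, sometimes it can be made sublinear in $k$, and sometimes it need not depend on $k$ at all. One would like to know which features of a problem decide between these outcomes.

Boolean constraint satisfaction is a setting in which this question has a precise answer. Here we look for an assignment with exactly $k$ ones that satisfies a list of constraints from a fixed family $\F$. The choice of $\F$ gives, for example, vertex cover (disjunctions), independent set in graphs and hypergraphs (negated conjunctions), or the search for $k$ vertices of a digraph that no arc leaves (implications). Marx~\cite{Marx05} determined which families are fixed-parameter tractable. K\"unnemann and Marx~\cite{KM20} refined his dichotomy into four regimes for the exponent of~$n$.

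Their proof uses a separate algorithm for each regime, and the subexponential one is built in several stages. The aim of this paper is to show that one elementary search, with one extremal argument, is enough.

\subsection{Our Results}

We begin with the definitions needed to state the classification.

\begin{problem}
Fix a finite family $\F$ of Boolean functions. An instance of $\SAT(\F)$ is an integer $k$ and a conjunction $\phi$ of constraints over $n$ variables. Each constraint applies a member of $\F$ to a tuple of variables, with repetitions allowed. The question is whether $\phi$ has a satisfying assignment with exactly $k$ ones.
\end{problem}

\begin{defn}
A function $g(x_1,\dots,x_d)$ is a \emph{restriction} of a function $\psi$ if it results from writing one of $x_1,\dots,x_d,0,1$ into each argument of $\psi$. The family $\F$ \emph{represents} $g$ if $g$ is a restriction of one of its members, and \emph{avoids} $g$ otherwise.
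\end{defn}

The functions that matter are $\Impl(x_1,x_2)=\neg x_1\vee x_2$ and $\NAND_d(x_1,\dots,x_d)=\neg(x_1\wedge\dots\wedge x_d)$. Throughout, $f(k)$ stands for a computable function that may change between occurrences, $O(1)$ stands for a constant independent of $n$ and $k$, and $\omega$ is the exponent of matrix multiplication. The two conjectures below are stated in Section~\ref{sec:assumptions}.

\begin{thm}[{\cite[Theorem 1.3]{KM20}}, with $2\sqrt k$ in place of $4\sqrt k$]\label{thm:main}
For every finite family $\F$, the following hold.
\begin{enumerate}
\item \textbf{\textup{[FPT regime]}} When $\F$ avoids $\NAND_2$ and $\Impl$, time $f(k)n^{O(1)}$ suffices for $\SAT(\F)$.
\item \textbf{\textup{[Subexponential regime]}} When $\F$ avoids $\NAND_2$ and represents $\Impl$, time $f(k)n^{2\sqrt k+O(1)}$ suffices. Time $f(k)n^{(\omega/6-\eps)\sqrt[3]{k}+O(1)}$, for any $\eps>0$, would refute the $k$-Clique conjecture.
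\item \textbf{\textup{[Clique regime]}} When $\F$ avoids $\NAND_3$ and represents $\NAND_2$, time $f(k)n^{(\omega/3)k+O(1)}$ suffices. Time $f(k)n^{(\omega/3-\eps)k+O(1)}$, for any $\eps>0$, would refute the $k$-Clique conjecture.
\item \textbf{\textup{[Brute-force regime]}} When $\F$ represents $\NAND_3$, time $f(k)n^{(1-\eps)k+O(1)}$, for any $\eps>0$, would refute the $3$-uniform $k$-HyperClique conjecture.
\end{enumerate}
\end{thm}

The upper bounds are Theorems~\ref{thm:cheap} and~\ref{thm:clique}, and the lower bounds are Theorem~\ref{thm:hard}. The only result we use without proof is the clique algorithm of Ne\v{s}et\v{r}il and Poljak. In particular, we also prove the FPT regime, which~\cite{KM20} takes from~\cite{Marx05}.

\paragraph{Status of the conjectures.}
Three recent preprints refute the hyperclique conjecture~\cite{ALPPW26,CIMY26,Fischer26}, which makes item~4 vacuous as a conditional statement. We make no use of this. All lower bounds are proved as explicit reductions that transfer any exponent, so they keep their meaning whatever the true complexity of clique and hyperclique detection is.

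\subsection{Technical Overview}

View an assignment as the set of its ones. To every set $Y$ we attach at most $f(k)$ variables, its \emph{hints}. If $Y$ violates $\phi$, the hints are the remaining variables of a violated constraint. If $Y$ satisfies $\phi$, they come from greedy packings of \emph{petals}, the minimal nonempty sets that can be added to $Y$ with a satisfying result. We build sets one variable at a time, where following a hint is free and any other step is a guess. The sets that need at most $s$ guesses can be listed in time $f(k)n^{s+O(1)}$.

For the analysis, take a largest set $Y$ that lies in some solution $S$ and needs at most $\alpha|Y|$ guesses. By maximality, \emph{no solution containing $Y$ contains a hint of $Y$}. We now go through the regimes from the hardest to the easiest.

\textbf{Brute-force regime:} Only hardness is needed. As in the other lower bounds, the issue is that a restriction may use the constants $0$ and $1$. Both $\Impl$ and $\NAND_d$ have a unique falsifying assignment, and its first entry is $1$. So we try writing the first argument in place of the constant~$1$. Either this leaves the function unchanged, or an input on which it changes gives a way to force a variable to~$1$.

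\textbf{Clique regime:} Let $\alpha=2/3$. If adding at most two variables of $S$ to $Y$ violated $\phi$, we would get one more variable for free, and $Y$ would not be largest. So $S\setminus Y$ is a clique in a compatibility graph. When $\NAND_3$ is avoided, every clique of that graph extends $Y$ to a satisfying set.

\textbf{Subexponential regime:} Let $\alpha=1/\sqrt k$. If $Y\neq S$, then $S$ contains a petal of $Y$ of some size $d<\sqrt k$. The greedy packing missed this petal, so the hints contain $k$ disjoint petals of size $d$. Hence no nonempty part of $S\setminus Y$ of size divisible by $d$ can be removed while keeping $\phi$ satisfied, since we could exchange it for these petals. On the other hand, if $d$ further guesses did not suffice to reach $S$, the pigeonhole principle would give such a part.

\textbf{FPT regime:} Let $\alpha=0$. When $\Impl$ is avoided as well, the petal itself can be removed from $S$. The same exchange then shows that $Y=S$.

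\subsection{Related work}

The closest work is the original proof~\cite{KM20}, the only proof of the full classification that we know of. For the subexponential regime, it extends Schur's bound for the Frobenius problem to layered digraphs and preprocesses weighted implication instances into that form. It then reduces general families to $0$-valid ones, reduces those to implications by a random process, and derandomizes with perfect hash families. None of these steps appears here. We also avoid the color coding and the recurrence of its clique algorithm, and its separate treatments of constants for $0$-valid and other functions and for $\Impl$ and $\NAND_d$.

We do keep several ideas from~\cite{KM20}. These are the threshold near $\sqrt k$ between large and small pieces, the use of $\NAND_2$-avoidance to show that unions of descendant sets are satisfying, and the gain of three variables for two guesses. The reductions in Section~\ref{sec:base} are theirs, and the individual gadgets in Section~\ref{sec:constants} have counterparts in their Section~6.

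The rules in Lemma~\ref{lem:rules}(b),(c) are Marx's weak separability conditions~\cite{Marx05}. Listing minimal satisfying extensions by a bounded search tree is from~\cite{Marx05,BM14}. Greedy packing is the familiar step from the sunflower lemma~\cite{ER60}. Finding a subsum divisible by $d$ among $d$ integers is folklore, and exchanges of this kind are standard in integer programming; see, e.g.,~\cite{EW20}. Our contribution is the common search with its extremal analysis, and the uniform treatment of constants.

Later work studies the optimization version of the problem~\cite{FKRS25} and sparse instances~\cite{FKRS26}. The latter relies on~\cite{KM20} for the subexponential regime.

\subsection{Open Problems}

The gap between $\sqrt[3]{k}$ and $\sqrt k$, raised in~\cite{KM20}, is not closed by our proof. It would also be interesting to know whether hints and exchanges extend to the larger domains studied in~\cite{BM14}.

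\section{Preliminaries}

Let $[m]=\{1,\dots,m\}$, and write $W+x$ for $W\cup\{x\}$. Let $r$ be the largest arity in $\F$, and let $V$ be the set of the $n$ variables. We assume that $1\le k\le n$ and that no constraint is repeated, so $\phi$ has size $n^{O(1)}$. A set $W\subseteq V$ is \emph{good} if setting exactly the variables of $W$ to $1$ satisfies $\phi$, and \emph{bad} otherwise. A \emph{solution} is a good set of size $k$.

The algorithms use the avoidance assumptions only through the following lemma.

\begin{lem}\label{lem:rules}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $\F$ avoid $\NAND_d$, let $A,P_1,\dots,P_m$ be pairwise disjoint, and put $P_I=\bigcup_{i\in I}P_i$. If $A\cup P_I$ is good whenever $|I|<d$, then it is good for all $I\subseteq[m]$.
\item Let $\F$ avoid $\NAND_2$. If $A$, $B$ and $A\cap B$ are good, then so is $A\cup B$.
\item Let $\F$ avoid $\Impl$. If $A\subseteq B\subseteq S$ are all good, then so is $A\cup(S\setminus B)$.
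\end{enumerate}
\end{lem}

\begin{proof}
(a) Otherwise take a minimal $I$ for which $A\cup P_I$ violates some constraint. Since $|I|\ge d$, we can renumber so that $[d]\subseteq I$. In that constraint, write $x_i$ for the variables of $P_i$ ($i\in[d]$), write $1$ for the other variables of $A\cup P_I$, and write $0$ for the rest. By minimality of $I$, this restriction is $\NAND_d$.

(b) Apply (a) to the sets $A\cap B$, $A\setminus B$, $B\setminus A$.

(c) Otherwise take a constraint violated by $A\cup(S\setminus B)$. Write $x_1$ for the variables of $S\setminus B$, $x_2$ for those of $B\setminus A$, $1$ for those of $A$, and $0$ for the rest. This restriction is $\Impl$.
\end{proof}

\subsection{Hardness Assumptions}\label{sec:assumptions}

In $d$-uniform $k$-HyperClique, we look for a \emph{clique} of size $k$ in an $n$-vertex $d$-uniform hypergraph, that is, for $k$ vertices all of whose $d$-subsets are edges. The case $d=2$ is $k$-Clique. As in~\cite{KM20}, we follow the convention that $n\times n$ matrices can be multiplied in time $O(n^\omega)$, where $\omega\ge2$. Ne\v{s}et\v{r}il and Poljak~\cite{NP85} showed that $k$-Clique can then be solved in time $f(k)n^{(\omega/3)k+O(1)}$. The conjectures in Theorem~\ref{thm:main} read as follows.

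\begin{hypo}[$k$-Clique Conjecture]
There is no $\eps>0$ such that $k$-Clique has an algorithm with running time $f(k)n^{(\omega/3-\eps)k+O(1)}$.
\end{hypo}

\begin{hypo}[$3$-Uniform $k$-HyperClique Conjecture]
There is no $\eps>0$ such that $3$-uniform $k$-HyperClique has an algorithm with running time $f(k)n^{(1-\eps)k+O(1)}$.
\end{hypo}

\section{Algorithm for Listing Cheap Assignments}

This section describes the search shared by all our algorithms. It works for every $\F$. A \emph{petal} of a good set $Y$ is an inclusion-minimal nonempty set $P\subseteq V\setminus Y$ such that $Y\cup P$ is good. Clearly, every good set that strictly contains $Y$ contains a petal of $Y$.

\begin{defn}
The set $H(Y)\subseteq V\setminus Y$ of \emph{hints} of a set $Y\subseteq V$ is defined as follows.
\begin{itemize}
\item If $Y$ is bad, $H(Y)$ consists of the variables outside $Y$ of the first constraint that $Y$ violates.
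\item If $Y$ is good, then separately for each $d\in[k]$, greedily select pairwise disjoint petals of size $d$, in lexicographic order, until $k$ are selected or no further one fits. Then $H(Y)$ is the union of all selected petals.
\end{itemize}
Adding a new variable $x$ to a set $W$ is a \emph{free step} if $x\in H(Z)$ for some $Z\subseteq W$, and a \emph{guess} otherwise. The \emph{cost} of $W$ is the least number of guesses needed to build $W$ from $\emptyset$.
\end{defn}

Note that $|H(Y)|\le r+k^3$. We use three further properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{h:bad} \emph{Every good superset of a bad set $Y$ meets $H(Y)$.} Otherwise it would agree with $Y$ on a violated constraint.
\item\label{h:many} \emph{If a petal of $Y$ of size $d\le k$ is disjoint from $H(Y)$, then $H(Y)$ contains $k$ disjoint petals of size $d$.} Otherwise the greedy selection could have continued.
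\item\label{h:petal} \emph{If $P$ is a petal of $Y$ and $x\in P$, then $Y\cup P$ arises from $Y+x$ by repeatedly adding a hint of the current set while that set is bad.} Indeed, by~\ref{h:bad} we can always choose the hint in $P$, and by minimality the first good set we reach is $Y\cup P$.
\end{enumerate}

\begin{lem}\label{lem:list}
For $j\le k$ and $s\ge0$, the sets of size $j$ and cost at most $s$ can be listed in time $f(k)n^{s+O(1)}$.
\end{lem}

\begin{proof}
By~\ref{h:petal}, the petals of size at most $k$ of a good set are among at most $nr^k$ candidates produced by a search tree. We test a candidate by inspecting its at most $2^k$ subsets. So hints can be computed in time $f(k)n^{O(1)}$.

Now try all sequences of $j$ steps with at most $s$ guesses. There are at most $2^k$ ways to place the guesses, at most $n$ options for a guess, and at most $2^k(r+k^3)$ options for a free step.
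\end{proof}

All three analyses start from the same extremal choice.

\begin{defn}
Let $\alpha\ge0$. Consider the pairs $(Y,S)$ in which $S$ is a solution, $Y\subseteq S$, and $\cost(Y)\le\alpha|Y|$. Such a pair is \emph{$\alpha$-maximal} if $|Y|$ is largest among all of them.
\end{defn}

If there is a solution, then there is an $\alpha$-maximal pair, because $Y=\emptyset$ qualifies.

\begin{lem}\label{lem:max}
Let $(Y,S)$ be $\alpha$-maximal. Then $H(Z)\cap S'\subseteq Y$ for every $Z\subseteq Y$ and every solution $S'\supseteq Y$. In particular, no solution containing $Y$ meets $H(Y)$, and $Y$ is good.
\end{lem}

\begin{proof}
If $x\in (H(Z)\cap S')\setminus Y$, then $\cost(Y+x)\le\cost(Y)$, so $(Y+x,S')$ contradicts maximality. For the last sentence, take $Z=Y$ and use~\ref{h:bad}.
\end{proof}

\section{Algorithms for $\NAND_2$-avoiding $\F$: An Exchange Argument}

We show that for these families it is enough to test the sets listed by Lemma~\ref{lem:list}.

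\begin{thm}\label{thm:cheap}
Let $\F$ avoid $\NAND_2$, and suppose that $\phi$ has a solution.
\begin{enumerate}
\item If $\F$ also avoids $\Impl$, some solution has cost $0$.
\item In any case, some solution has cost at most $2\sqrt k$.
\end{enumerate}
Hence $\SAT(\F)$ can be solved in time $f(k)n^{O(1)}$ and $f(k)n^{2\sqrt k+O(1)}$, respectively.
\end{thm}

Both parts rest on the following exchange.

\begin{lem}\label{lem:exchange}
Let $\F$ avoid $\NAND_2$, let $(Y,S)$ be $\alpha$-maximal, and let $P\subseteq S$ be a petal of $Y$ of size~$d$. Then there is no nonempty $R\subseteq S\setminus Y$ such that $S\setminus R$ is good and $d$ divides $|R|$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:max}, $H(Y)$ is disjoint from $S$ and hence from $P$. By~\ref{h:many}, it contains $k$ disjoint petals of size $d$. If $R$ exists, add $|R|/d$ of these petals to $S\setminus R$, one at a time. When a petal $Q$ is added, the current set intersects the good set $Y\cup Q$ in the good set $Y$, so it stays good by Lemma~\ref{lem:rules}(b). We end with a solution that contains $Y$ and meets $H(Y)$, contradicting Lemma~\ref{lem:max}.
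\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheap}, part 1]
Let $(Y,S)$ be $0$-maximal. If $Y\ne S$, then $S$ contains a petal $P$ of $Y$. Lemma~\ref{lem:rules}(c), applied to $Y\subseteq Y\cup P\subseteq S$, shows that $S\setminus P$ is good. This contradicts Lemma~\ref{lem:exchange} with $R=P$. So $S=Y$, which has cost $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cheap}, part 2]
Let $(Y,S)$ be $\alpha$-maximal for $\alpha=1/\sqrt k$, so that $\cost(Y)\le\sqrt k$. We may assume that $Y\neq S$. Let $P\subseteq S$ be a petal of $Y$ and let $d=|P|$. By maximality and~\ref{h:petal},
\[
\alpha(|Y|+d)<\cost(Y\cup P)\le\alpha|Y|+1,
\]
so $d<\sqrt k$. It remains to reach $S$ from $Y$ with fewer than $d$ guesses.

Call a set $W$ with $Y\subseteq W\subseteq S$ \emph{closed} if no free step adds a variable of $S$ to it, that is, if $H(Z)\cap S\subseteq W$ for all $Z\subseteq W$. The set $S$ is closed, and so is $Y$ by Lemma~\ref{lem:max}. Intersections of closed sets are closed.

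\begin{claim}\label{cl:union}
Every union of $t\ge1$ closed sets is good.
\end{claim}

\begin{proof}
For $t=1$ this is~\ref{h:bad}. For $t>1$, let $A=W_1\cup\dots\cup W_{t-1}$ and $B=W_t$. The set $A\cap B=\bigcup_{i<t}(W_i\cap W_t)$ is a union of $t-1$ closed sets. So $A$, $B$ and $A\cap B$ are good by induction, and Lemma~\ref{lem:rules}(b) applies.
\renewcommand{\qedsymbol}{$\lrcorner$}
\end{proof}

For $u\in S\setminus Y$, let $D(u)$ be the smallest closed set containing $u$. Form the digraph on $S\setminus Y$ with an arc $u\to v$ whenever $v\in D(u)$. Let $R_1,\dots,R_m$ be its strong components that no arc enters from outside.

Starting from $Y$, add one variable from each $R_i$, and then take free steps inside $S$ as long as possible. The resulting set is closed, so no arc leaves it. As every vertex is reachable from some $R_i$, this set is $S$. Thus $\cost(S)\le\cost(Y)+m$.

Suppose that $m\ge d$. Then two of the $m+1$ sums $|R_1|+\dots+|R_i|$, $0\le i\le m$, agree modulo $d$. Hence some nonempty union $R$ of the sets $R_i$ has size divisible by $d$. No arc enters $R$ from outside, so
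\[
S\setminus R\;=\;Y\cup\bigcup_{u\in S\setminus(Y\cup R)}D(u).
\]
This set is good by Claim~\ref{cl:union}, contradicting Lemma~\ref{lem:exchange}. Therefore $m<d<\sqrt k$, and $\cost(S)\le 2\sqrt k$.
\end{proof}

\section{Algorithms for $\NAND$-representing $\F$: Completion by a Clique}

Here we list cheap sets and let a clique algorithm find the rest of the solution. The argument is the same for every uniformity, so we prove the general statement of~\cite[Theorem 5.2]{KM20}. The upper bound of the clique regime is the case $d=2$, $\gamma=\omega/3$.

\begin{thm}\label{thm:clique}
Let $d\ge2$ and $\gamma\ge d/(d+1)$, and let $\F$ avoid $\NAND_{d+1}$. If $d$-uniform $k$-HyperClique can be solved in time $f(k)n^{\gamma k+O(1)}$, then so can $\SAT(\F)$.
\end{thm}

\begin{proof}
Put $\alpha=d/(d+1)$. For $j=0,\dots,k$ and each set $Y$ of size $j$ and cost at most $\alpha j$, search for a set $K\subseteq V\setminus Y$ of size $k-j$ such that
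\begin{equation}\label{eq:compatible}
Y\cup Z\text{ is good for all }Z\subseteq K\text{ with }|Z|\le d.
\end{equation}
Accept if some search succeeds. For $k-j<d$, we try all sets $K$. Otherwise,~\eqref{eq:compatible} says that $K$ is a clique in the hypergraph on $V\setminus Y$ whose edges are the $d$-sets $e$ with $Y\cup Z$ good for all $Z\subseteq e$. By Lemma~\ref{lem:list}, the time spent on each $j$ is $f(k)n^{\alpha j+\gamma(k-j)+O(1)}\le f(k)n^{\gamma k+O(1)}$.

If we accept, then $Y\cup K$ is a solution by Lemma~\ref{lem:rules}(a), applied to $Y$ and the singletons of~$K$.

Conversely, suppose that there is a solution, and let $(Y,S)$ be $\alpha$-maximal. We show that $K=S\setminus Y$ satisfies~\eqref{eq:compatible}. If $Y\cup Z$ were bad for some $Z\subseteq K$ with $|Z|\le d$, then~\ref{h:bad} would give a hint $x\in H(Y\cup Z)\cap S$. The subset $(Y\cup Z)+x$ of $S$ would have cost at most $\alpha|Y|+|Z|\le\alpha(|Y|+|Z|+1)$, contradicting maximality.
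\end{proof}

\section{Hardness Results}

We first recall the reductions of~\cite{KM20} to the families $\{\Impl\}$ and $\{\NAND_d\}$. We then transfer them to every family that represents one of these functions.

\subsection{Hardness for $\Impl$ and $\NAND_d$}\label{sec:base}

\begin{lem}\label{lem:base}
Let $2\le t\le n$. There are polynomial-time reductions
\begin{enumerate}
\item from $t$-Clique on $n$ vertices to $\SAT(\{\Impl\})$ with $O(t^2n^2)$ variables and $k<t^3$, and
\item from $d$-uniform $t$-HyperClique on $n$ vertices to $\SAT(\{\NAND_d\})$ with $n$ variables and $k=t$.
\end{enumerate}
\end{lem}

\begin{proof}
For part 1, put $L=\binom t2+1$ and $k=tL+\binom t2=(t^3+t)/2<t^3$. Give each vertex a block of $L$ variables, made equal by a cycle of implications. Give each edge a variable that implies one variable in the block of each endpoint. A good set then consists of the blocks of some $p$ vertices and the variables of some $q$ edges among them, and its size is $pL+q$. A $t$-clique gives a good set of size $k$. Conversely, if $pL+q=k<(t+1)L$, then $p\le t$ and hence $q\ge\binom t2$. So these edges form a $t$-clique.

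For part 2, use the vertices as variables and impose $\NAND_d$ on every $d$-set that is not an edge.
\end{proof}

\subsection{Hardness for $\SAT(\F)$}

The transfer is provided by the next lemma, whose proof is in Section~\ref{sec:constants}.

\begin{lem}\label{lem:constants}
Let $g$ be $\Impl$ or $\NAND_d$ with $d\ge2$, and let $\F$ represent $g$. An instance of $\SAT(\{g\})$ with $n$ variables and parameter $k$ can be turned in polynomial time into an equivalent instance of $\SAT(\F)$ with at most $n+k+3$ variables and parameter $k'\in\{k,k+1\}$.
\end{lem}

\begin{thm}\label{thm:hard}
Let $\beta>0$.
\begin{enumerate}
\item If $\F$ represents $\Impl$ and $\SAT(\F)$ can be solved in time $f(k)n^{\beta\sqrt[3]{k}+O(1)}$, then $t$-Clique can be solved in time $f(t)n^{2\beta t+O(1)}$.
\item If $\F$ represents $\NAND_d$ with $d\ge2$ and $\SAT(\F)$ can be solved in time $f(k)n^{\beta k+O(1)}$, then $d$-uniform $t$-HyperClique can be solved in time $f(t)n^{\beta t+O(1)}$.
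\end{enumerate}
\end{thm}

\begin{proof}
Compose Lemmas~\ref{lem:base} and~\ref{lem:constants}. In part 1, the resulting instance has $O(t^3n^2)$ variables and parameter at most $t^3$. In part 2, it has $O(n)$ variables and parameter at most $t+1$.
\end{proof}

The three lower bounds of Theorem~\ref{thm:main} follow with $\beta=\omega/6-\eps$, $\beta=\omega/3-\eps$ and $\beta=1-\eps$, after decreasing $\eps$ if necessary to make $\beta$ positive.

\subsection{Proof of Lemma~\ref{lem:constants}}\label{sec:constants}

Let $d$ denote the arity of $g$. All we need about $g$ is that it has exactly one falsifying assignment $b\in\{0,1\}^d$, and that $b_1=1$. In particular, $g(0,\dots,0)=1$.

Take a member of $\F$ that has $g$ as a restriction, and in that restriction write $z$ for the constant $0$ and $y$ for the constant $1$. This defines a function $h(x,z,y)$, where $x=(x_1,\dots,x_d)$, with
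\[
h(x,0,1)=g(x).
\]
Applying $h$ to variables gives a legal constraint of $\SAT(\F)$. For a variable $v$ and $a\in\{0,1\}^d$, let $v\cdot a$ be the tuple with $v$ where $a$ has a one and the constant $0$ elsewhere. We transform the given instance in three steps, allowing the constant $0$ in constraints until the last one.

\emph{Step 1: Add zeros.} Add variables $z_1,\dots,z_{k+2}$ and the constraints $g(z_j\cdot b)$. These say exactly that every $z_j$ is $0$.

\emph{Step 2: Replace $g$ by $h$.} If $h(x,0,x_1)=g(x)$ for all $x\in\{0,1\}^d$, replace every constraint $g(u)$ by $h(u,0,u_1)$, and let $k'=k$.

Otherwise, $h(a,0,a_1)\neq g(a)$ for some $a$. Then $a_1=0$, so $g(a)=1$ and $h(a,0,0)=0$. Add a variable $y$, replace every constraint $g(u)$ by $h(u,0,y)$, and let $k'=k+1$. For every variable $v\ne y$, also add the constraint $h(v\cdot a,0,y)$. If $y=0$, the added constraints force every $v$ to be $0$, so there is no solution. If $y=1$, they hold automatically, and the other constraints have their previous meaning. So the new solutions are exactly the old ones with $y$ added.

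In both cases we have an equivalent instance $(\phi^*,k')$. Its constraints apply $h$ to variables and the constant $0$, and all its solutions set every $z_j$ to $0$.

\emph{Step 3: Remove the constant $0$.} Let $\phi'=\bigwedge_{j=1}^{k+2}\phi^*_j$, where $\phi^*_j$ is $\phi^*$ with $z_j$ written for the constant $0$. This is a formula of $\SAT(\F)$ with at most $n+k+3$ variables. A solution of $\phi^*$ sets all $z_j$ to $0$, so it satisfies $\phi'$. Conversely, a solution of $\phi'$ has $k'<k+2$ ones, so it sets some $z_j$ to $0$. Since it satisfies $\phi^*_j$, it satisfies $\phi^*$. \qed

\end{document}
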